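\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\Ch{\mathscr{C}}
\def\E{\mathscr{E}}
\def\M{\mathscr{M}}
\def\N{\mathscr{N}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}

\begin{document}
\title[Automorphisms of the set of channels]{On the automorphisms of the set of channels between von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The quantum channels between two von Neumann algebras form a convex set, and the channels of a single algebra also carry the triple product $S\circ T\circ S$. We determine all isomorphisms of both structures, for arbitrary von Neumann algebras and with no continuity assumption. For Hilbert space channels the affine isomorphisms are of Wigner's type. For factors of type II and III there are always others, but the convex set of channels still determines the two factors up to a simultaneous isomorphism or antiisomorphism.
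\end{abstract}
\maketitle

Let $\M$ and $\N$ be von Neumann algebras. A \emph{channel} from $\M$ to $\N$ is a normal unital completely positive map $T:\M\to\N$. The channels form a convex set, which we denote by $\Ch(\M,\N)$. Most of the basic convex sets of quantum theory arise in this way. The set $\Ch(\M,\mathbb C)$ is the normal state space of $\M$. The map $T\mapsto T(1,0)$ identifies $\Ch(\mathbb C^2,\N)$ with the set $\E(\N)$ of effects, that is, of the elements $0\leq a\leq 1$ of $\N$. Likewise $\Ch(\mathbb C^n,\N)$ consists of the measurements with $n$ outcomes, $\Ch(\M\oplus\mathbb C,\N)$ of the quantum operations, and $\Ch(\M\oplus\dots\oplus\M,\N)$ of the instruments.

The affine symmetries of these sets are known in a few cases. For states they come from Jordan *-automorphisms; this is Kadison's form of Wigner's theorem \cite{Kad65}. Moln\'ar \cite{Mol} proved that for a factor $\N$ every affine automorphism of $\E(\N)$ is a *-automorphism or a *-antiautomorphism, possibly composed with $a\mapsto 1-a$. Subnormalized density operators were treated in \cite{BaiDu}. Chiribella, Aurell and \.Zyczkowski \cite{CAZ} described the affine automorphisms of the set of quantum operations between finite dimensional systems, assuming that the null operation is fixed. In another direction, an algebra can be recovered from its completely positive maps if one is given their convex combinations with operator coefficients \cite{Fuj}.

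Our aim is to solve the problem for all $\M$ and $\N$, using ordinary convexity alone. The difficulty is that the channels span only the maps $S$ for which $S(1)$ is a scalar. Hence an affine bijection is not defined on the cone of completely positive maps, and operator coefficients have to be reconstructed from the geometry. Theorem~\ref{T:main} shows that the affine isomorphisms correspond exactly to the Jordan *-isomorphisms of the universal $W^*$-tensor product of $\M$ and $\N^\op$ which preserve $\N^\op$. Theorem~\ref{T:factor} draws the consequences for a factor $\N\neq\mathbb C$. The convex set determines the pair $(\M,\N)$ up to isomorphism or antiisomorphism, and all of its symmetries have the form expected from Wigner's theorem if and only if $\N$ is of type I or $\M$ is atomic. As far as we know, the description is new even for the channels between two full matrix algebras. Finally, Theorem~\ref{T:triple} is the counterpart for channels of Moln\'ar's theorem on the Jordan triple product of effects.

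We now collect the notation and the standard facts that will be needed. All algebras are nonzero, and $p^\perp=1-p$ for a projection $p$. A unital linear order isomorphism between $C^*$-algebras is a Jordan *-isomorphism \cite{Kad52}. A Jordan *-isomorphism between von Neumann algebras is the direct sum of a *-isomorphism and a *-antiisomorphism \cite{Kad51}; in particular, it is normal and preserves commutativity. A bounded Jordan derivation of a von Neumann algebra is a derivation \cite{Sin} and is therefore inner \cite{Sak}. By Dixmier's approximation theorem, any finitely many elements of a von Neumann algebra can be brought arbitrarily close in norm to the center by a convex combination of inner automorphisms \cite[Section 8.3]{KR}.

Let $V$ be the complex linear span of the normal completely positive maps from $\M$ to $\N$. It is an $\N$-bimodule, with $(aSc)(x)=aS(x)c$. We write $S\leq R$ if $R-S$ is completely positive, and we call $S$ hermitian if it preserves adjoints. For $\psi\in\M_*$ and $a\in\N$, the map $x\mapsto\psi(x)a$ is denoted by $\psi a$. Thus normal states are regarded as channels, called the \emph{constant} ones. If $S\geq0$, $\omega$ is a normal state and $\varepsilon>0$, then
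\begin{equation}\label{E:norm}
S+\varepsilon\omega=aTa\quad\text{for a channel $T$, where }a=(S(1)+\varepsilon)^{1/2}.
\end{equation}

Let $\N$ act in standard form on $L^2(\N)$ and identify its commutant with the opposite algebra $\N^\op$. A \emph{correspondence} is a Hilbert space with commuting normal unital representations of $\M$ and $\N^\op$. Let $\A=\A(\M,\N)$ be the universal von Neumann algebra generated by commuting copies of $\M$ and $\N^\op$ \cite{Gui,Dau,Wie}; its normal representations are exactly the correspondences. Put
\[
\B=\B(\M,\N)=\A\cap(\N^\op)'.
\]
Then $\B$ contains $\M$, and the center of $\N$ lies in the center of $\A$.

An \emph{intertwiner} is a bounded $\N^\op$-linear operator $\xi$ from $L^2(\N)$ into a correspondence $H$. The ranges of the intertwiners span a dense subspace of $H$. For intertwiners $\xi,\eta$ and $y\in\B$ we have $\eta^*y\xi\in\N$. Every normal completely positive $S:\M\to\N$ can be written as $S=\xi^*(\cdot)\xi$, and the correspondence generated by the range of $\xi$ is determined by $S$ up to a unitary that matches the intertwiners (see \cite{Pas} and \cite[V.B]{ConB}). Consequently,
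\[
\widetilde S(y)=\xi^*y\xi\qquad(y\in\B)
\]
is a well-defined normal completely positive extension of $S$. The map $S\mapsto\widetilde S$ is additive, so it extends linearly to $V$. By polarization and direct sums, $V$ consists of the maps $\eta^*(\cdot)\xi$, and their extensions are given by the same formula. Hence $S\mapsto\widetilde S$ is a bimodule map. Moreover, for $y_1,y_2\in\B$ the map $x\mapsto\widetilde S(y_1xy_2)$ belongs to $V$, and its extension is again given by the same formula. In proofs we usually omit the tilde and denote this last map by $S(y_1\cdot y_2)$.

We norm the hermitian part of $V$ by $\inf\{\|R(1)\|:R\in V,\ -R\leq S\leq R\}$, and topologize $V$ through real and imaginary parts. The maps $(S,y)\mapsto\widetilde S(y)$ and $(\xi,\eta)\mapsto\eta^*(\cdot)\xi$ are then bounded. Put
\[
W=\{S\in V:S(1)\in\mathbb C1\},\qquad X=\{S\in V:S(1)=0\}.
\]
A hermitian $S\in W$ of norm less than $1$ is a difference $S_1-S_2$ with $S_j\geq0$ and $S_j(1)\leq1$. Adding $\omega(\cdot)(1-S_2(1))$ to both terms, we get $S=tT-T'$ with channels $T,T'$ and $0\leq t\leq2$; here $t=1$ if $S\in X$. So $W$ is spanned by the channels and $X$ by their differences. It also follows that an affine map between sets of channels has a unique bounded linear extension to $W$, for which we keep the same symbol.

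Two reductions will be used repeatedly. A central projection $z$ of $\N$ splits $\Ch(\M,\N)$ into the product of $\Ch(\M,z\N)$ and $\Ch(\M,z^\perp\N)$, and $\A(\M,z\N)=z\A$. Passing from $(\M,\N)$ to $(\M^\op,\N^\op)$ replaces $\A$ by $\A^\op$ and changes neither the channels nor their extensions, as one sees by taking conjugate Hilbert spaces.

When two pairs $(\M_1,\N_1)$ and $(\M_2,\N_2)$ are given, all of the above objects carry the corresponding index. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\M_1,\M_2,\N_1,\N_2$ be von Neumann algebras with $\M_1,\M_2\neq\mathbb C$, and let $\phi:\Ch(\M_1,\N_1)\to\Ch(\M_2,\N_2)$ be an affine bijection. Then there is a unique Jordan *-isomorphism $\Theta:\A_1\to\A_2$ with $\Theta(\N_1^\op)=\N_2^\op$ such that
\begin{equation}\label{E:main}
\phi(T)(x)=\beta\bigl(\widetilde T(\Theta^{-1}(x))\bigr)\qquad(T\in\Ch(\M_1,\N_1),\ x\in\M_2),
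\end{equation}
where $\beta:\N_1\to\N_2$ is given by $\beta(a)^\op=\Theta(a^\op)$. Conversely, for every such $\Theta$ the formula \eqref{E:main} defines an affine bijection.
\end{theorem}

\begin{proof}
A projection $q\in\N$ gives a circle action $T\mapsto e^{itq}Te^{-itq}$ on the channels, and the fixed point set of this action is a Cartesian product. We shall show that these two features together allow one to recognize the projections of $\N$ from the convex set. The study of an ordered space through its one-parameter groups of symmetries goes back to Connes \cite{Con74}. In Steps 1--4 we work with a single pair $(\M,\N)$, where $\M\neq\mathbb C$, and write $\Ch=\Ch(\M,\N)$.

\step{1}{An element $y\in\B$ is positive if and only if $T(y)\geq0$ for all $T\in\Ch$. Every bimodule map $\lambda:V\to\N$ which is bounded on $\Ch$ has the form $\lambda(S)=S(y)$ for a unique $y\in\B$.}

This is a variant of the duality theorems in \cite{Tak67,Fuj}. Let $H$ be a correspondence on which $\A$ acts faithfully and in which every normal completely positive map is represented by an intertwiner. Recall that a matrix $[n_{jk}]$ over $\N$ is positive if and only if $\sum a_j^*n_{jk}a_k\geq0$ for all $a_j\in\N$.

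If $T(y)\geq0$ for all $T\in\Ch$, then \eqref{E:norm} gives $\xi^*y\xi\geq0$ for every intertwiner $\xi$. Taking $\xi=\sum\xi_ja_j$, we see that all matrices $[\xi_j^*y\xi_k]$ are positive, so $y\geq0$. In particular, the channels separate the points of $\B$, and $\|y\|=\sup_T\|T(y)\|$ for self-adjoint $y$.

As for $\lambda$, by taking real and imaginary parts we may assume that $-c\leq\lambda(T)\leq c$ on $\Ch$. By \eqref{E:norm} we have $-cS(1)\leq\lambda(S)\leq cS(1)$ for $S\geq0$. The same substitution as above yields
\[
-c[\xi_j^*\xi_k]\leq[\lambda(\xi_j^*(\cdot)\xi_k)]\leq c[\xi_j^*\xi_k].
\]
Hence there is a bounded self-adjoint operator $y$ on $H$ such that $\eta^*y\xi=\lambda(\eta^*(\cdot)\xi)$ for all intertwiners $\xi,\eta$. These values lie in $\N$, so $y$ commutes with $\N^\op$. For $d\in\A'$ we have $\eta^*(\cdot)d\xi=(d^*\eta)^*(\cdot)\xi$, so $y$ commutes with $d$. Thus $y\in\B$.

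\medskip
We call a one-parameter group $(\rho_t)$ of affine automorphisms of $\Ch$ a \emph{rotation} if on $W$ it has the form
\[
\rho_t=\id+(\sin t)\gamma+(1-\cos t)\gamma^2
\]
for a linear map $\gamma$ with $\gamma^3=-\gamma$. Then $\gamma=(\rho_{\pi/2}-\rho_{-\pi/2})/2$ is bounded and maps $W$ into $X$. The map $(\id+\rho_\pi)/2=\id+\gamma^2$ retracts $\Ch$ onto the fixed point set of the rotation. For a projection $q\in\N$, the group $\rho^q_t(T)=e^{itq}Te^{-itq}$ is a rotation.

\step{2}{For every rotation there are self-adjoint $h\in\N$ and $b\in\B$ such that}
\begin{equation}\label{E:rot}
\rho_t(S)=e^{ith}S(e^{itb}\cdot e^{-itb})e^{-ith}\qquad(S\in W).
\end{equation}

Let $T\in\Ch$, and let $p\in\B$ and $q\in\N$ be projections. The function $t\mapsto q(\rho_tT)(p)q$ has positive values. If it vanishes at $0$, then so does its derivative. Therefore
\begin{equation}\label{E:local}
T(p)q=0\quad\Longrightarrow\quad q(\gamma T)(p)q=0.
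\end{equation}

Fix a projection $p\neq0,1$ in $\M$ and normal states $\omega_0,\omega_1$ with $\omega_j(p)=j$. For $S\in W$ put
\[
\lambda(S)=(\gamma S)(p)=-(\gamma S)(p^\perp).
\]
By \eqref{E:local}, $\lambda$ vanishes on every channel with $T(p)=0$ or $T(p)=1$. If $S\in X$ and $S=S(p\cdot p)$, then $S$ is a linear combination of channels with $T(p)=1$: in the decomposition described before the theorem, use $S_j(p\cdot p)$ and $\omega_1$. Hence $\lambda(S)=0$, and the same holds with $p^\perp$ in place of $p$. Now let $S\in W$ satisfy $S=S(p\cdot p)+S(p^\perp\cdot p^\perp)$. Subtracting $\omega_1S(p)+\omega_0S(p^\perp)$ from $S$, we find that
\[
\lambda(S)=D(S(p)),\qquad\text{where }D(a)=\lambda((\omega_1-\omega_0)a)\quad(a\in\N).
\]
The map $D$ is bounded and preserves adjoints. Applying \eqref{E:local} to $\omega_1q+\omega_0q^\perp$, with $p$ and with $p^\perp$, we get
\begin{equation}\label{E:der}
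qD(q)q=q^\perp D(q)q^\perp=0
\end{equation}
for every projection $q\in\N$. Thus $D(q)=qD(q)+D(q)q$. Using this also for sums of two orthogonal projections, we obtain $D(a^2)=aD(a)+D(a)a$ for self-adjoint $a$ with finite spectrum. By continuity $D$ is a Jordan derivation. Hence $D=i[h_p,\cdot\,]$ for a self-adjoint $h_p\in\N$.

Next consider the sub-bimodule $Y=\{S\in V:S=S(p\cdot p^\perp)\}$ of $X$. We claim that $\lambda$ is a bimodule map on $Y$. Suppose first that $S\in Y$ and $qS=0$ for a projection $q\in\N$. Then $S=\xi^*(\cdot)\eta$ with $\xi=p\xi q^\perp$ and $\eta=p^\perp\eta$. After scaling we have $\xi^*\xi+\eta^*\eta\leq1$. For $|\theta|=1$ the map
\[
T_\theta=(\xi+\theta\eta)^*(\cdot)(\xi+\theta\eta)+\omega_0(\cdot)(1-\xi^*\xi-\eta^*\eta)
\]
is a channel with $T_\theta(p)q=0$, and $S=\frac14\sum_{\theta^4=1}\bar\theta T_\theta$. So $q\lambda(S)q=0$ by \eqref{E:local}. Using $p^\perp$ and $\omega_1$ instead, we reach the same conclusion when $Sq=0$.

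Now let $S\in Y$ and the projection $q$ be arbitrary. For $c\in q^\perp\N q$ and $t\in\mathbb C$ put $v=q+tc$ and $u=q^\perp-\bar tc^*$. Since $v^*u=0$, the range projection of $v$ annihilates $uS$ from the left. Hence $v^*\lambda(uS)v=0$. This is a polynomial identity in $t$ and $\bar t$. Its constant term and the coefficient of $t$ give
\[
q\lambda(q^\perp S)q=0,\qquad q\lambda(q^\perp S)c=0.
\]
With $c=(q\lambda(q^\perp S)q^\perp)^*$ we conclude that $q\lambda(q^\perp S)=0$. As this also holds for $q^\perp$, we have $\lambda(qS)=q\lambda(S)$. By continuity, $\lambda(aS)=a\lambda(S)$ for all $a\in\N$. In the same way the identity $v^*\lambda(Su^*)v=0$ gives $\lambda(Sa)=\lambda(S)a$. This proves the claim, and it remains valid when $p$ and $p^\perp$ are interchanged. Altogether,
\begin{equation}\label{E:mu}
(\gamma S)(p)=i[h_p,S(p)]+\mu_p(S)\qquad(S\in W),
\end{equation}
where $\mu_p(S)=\lambda(S(p\cdot p^\perp)+S(p^\perp\cdot p))$ defines a bimodule map $\mu_p:V\to\N$.

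We show that $h_p$ can be chosen independently of $p$. Fix $a\in\N$ and $\chi\in\N^*$. The dual of $\{\psi\in\M_*:\psi(1)=0\}$ is $\M/\mathbb C1$. Writing $\dot x$ for the class of $x$, we can therefore define a bounded operator $\Gamma$ on $\M/\mathbb C1$ by
\[
\psi(\Gamma\dot x)=\chi\bigl((\gamma(\psi a)-a\gamma(\psi 1))(x)\bigr).
\]
By \eqref{E:mu}, $\Gamma\dot p=\chi(i[h_p,a])\dot p$. Let $p_1,\dots,p_k$, $k\geq2$, be nonzero projections with sum $1$. Up to a multiple, the only linear relation among their classes is $\sum\dot p_j=0$, so their eigenvalues agree. Thus $\Gamma\dot x\in\mathbb C\dot x$ for every self-adjoint $x$ with finite spectrum and, by continuity, for every self-adjoint $x$. If two projections have linearly independent classes, we apply this to their sum and find that their eigenvalues are equal. Hence $[h_p,a]$ does not depend on $p$, and we may write $h$ for $h_p$ in \eqref{E:mu}.

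Put $\gamma_0S=\gamma S-i[h,S]$ for $S\in W$. Fix a normal state $\omega$ and extend $\gamma_0$ to $V=X\oplus\omega\N$ by
\[
\gamma_0(S+\omega a)=\gamma_0S+(\gamma_0\omega)a\qquad(S\in X,\ a\in\N).
\]
Then $(\gamma_0S)(p)=\mu_p(S)$ for all $S\in V$ and all projections $p\neq0,1$ in $\M$. These projections span a dense subspace, so $\gamma_0$ is a bimodule map. By Step 1 there is a bounded linear map $\Delta:\B\to\B$ with $(\gamma_0S)(y)=S(\Delta(y))$. It preserves adjoints, and $\Delta(1)=0$.

Let $p$ now be any projection in $\B$, and let $\xi$ be a partially isometric intertwiner with $p\xi=0$. Put $q=\xi^*\xi$ and $T=\xi^*(\cdot)\xi+q^\perp\omega q^\perp$. Then $T(p)q=0$, and \eqref{E:local} gives
\[
0=q(\gamma T)(p)q=qT(\Delta(p))q=\xi^*\Delta(p)\xi.
\]
By polar decomposition, $\xi^*\Delta(p)\xi=0$ for every intertwiner with $p\xi=0$. So $p^\perp\Delta(p)p^\perp=0$. Since $\Delta(1)=0$, the map $\Delta$ satisfies \eqref{E:der}. As before, $\Delta=i[b,\cdot\,]$ with a self-adjoint $b\in\B$. We have proved that
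\[
\gamma S=i[h,S]+S(i[b,\cdot\,])\qquad(S\in W).
\]
If $S_t$ denotes the right-hand side of \eqref{E:rot}, then $\frac d{dt}S_t=\gamma S_t$. So $\rho_{-t}S_t$ is constant, which proves \eqref{E:rot}.

\step{3}{In \eqref{E:rot} one can choose $h$ and $b$ with integer spectra, and find a central projection $z\in\N$, such that $zh=0$, $z^\perp b=0$, and the rotation is nontrivial on every nonzero central summand of $z\N$. If $z\neq0$, then there are a spectral projection $p$ of $b$, a nonzero central projection $z'\leq z$ of $\N$, and $S_0,S_1\geq0$ with}
\[
S_1(1)=S_1(p)=z',\qquad S_0(1)=S_0(p^\perp)=z'.
\]

Put $u=e^{2\pi ih}$ and $w=e^{2\pi ib}$. Since $\rho_{2\pi}=\id$, we have $u^*Su=S(w\cdot w^*)$ on $W$. So $S\mapsto u^*Su$ is a bimodule map on $X$. Applying it to $\psi a$, where $\psi\neq0$ and $\psi(1)=0$, we see that $u$ is central. Then $T(w\cdot w^*)=T$ for all channels, and $w$ is central in $\B$ by Step 1. After subtracting central elements, we may therefore assume that $h=\sum ke_k$ and $b=\sum lp_l$ are finite spectral decompositions with integers $k,l$.

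For $S\in V$ and $l>m$, the map $e_kS(p_l\cdot p_m)e_{k'}$ lies in $X$, and $\rho_t$ multiplies it by $e^{it(k-k'+l-m)}$. A rotation has only the frequencies $0$ and $\pm1$, so this map is zero whenever $k>k'$. The elements $S(p_lyp_m)$ with $S\in V$, $y\in\B$ and $l>m$ span an ideal of $\N$. Let $z\N$ be its $\sigma$-weak closure. Then $e_kz\N e_{k'}=0$ for $k\neq k'$, so $zh$ is central in $\N$. Also $z^\perp p_l\B p_m=0$ for $l\neq m$, so $z^\perp b$ is central in $\B$. We replace $h$ by $z^\perp h$ and $b$ by $zb$. By the definition of $z$, a nonzero frequency occurs on every nonzero central summand of $z\N$.

Suppose that $z\neq0$, and choose a spectral projection $p$ of $b$ such that $zp$ is not central in $\B$. Take a maximal family of nonzero partially isometric intertwiners $\xi_j=p\xi_j$ into $H$ with mutually orthogonal initial projections. Let $c_1$ be the sum of these projections. By maximality and polar decomposition, $p\xi c_1^\perp=0$ for every intertwiner $\xi$. Replacing $\xi$ by $\xi a$ with $a\in\N$, we get $p\xi c=0$, where $c$ is the central support of $c_1^\perp$. Taking $\xi=\xi_j$ shows that $c=c_1^\perp$. Thus $c_1$ is central, $p\leq c_1$, and $R_1=\sum\xi_j^*(\cdot)\xi_j$ satisfies $R_1(1)=R_1(p)=c_1$. Construct $c_0$ and $R_0$ in the same way from $p^\perp$. If $z'=zc_0c_1$ were zero, then $zp=zc_1$ would be central. So $z'\neq0$, and we can take $S_j=z'R_j$.

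\medskip
By a \emph{splitting} of a convex set $K$ we mean a linear idempotent $P$ on the real span of $K-K$ such that
\[
G(T,T')=T'+P(T-T')\in K\qquad(T,T'\in K).
\]

\step{4}{Let $b\in\B$ be self-adjoint and let $K$ be the set of channels with $T(e^{itb}\cdot e^{-itb})=T$ for all $t$. Suppose that, for some projection $p\in\B$ commuting with $b$, both sets $K_j=\{T\in K:T(p)=j\}$, $j=0,1$, are nonempty. Then every splitting of $K$ is the multiplication by a central projection of $\N$. In particular, this holds for $K=\Ch$.}

The last assertion is the case where $b=0$ and $p\neq0,1$ is a projection in $\M$. In general, note that $T=T(p\cdot p)$ on $K_1$ and $T=T(p^\perp\cdot p^\perp)$ on $K_0$. Since $G(T,T')+G(T',T)=T+T'$, we have
\begin{equation}\label{E:dom}
0\leq G(T,T')\leq T+T'.
\end{equation}
So $G$ maps $K_j\times K_j$ into $K_j$, whence $(P(T-T'))(p)=0$ for $T,T'\in K_j$.

Fix $T_j\in K_j$. The affine function $g(T)=G(T,T_0)(p)$ on $K$ satisfies $0\leq g(T)\leq T(p)$. We claim that $g(T)$ depends only on $a=T(p)$. For $-1\leq\varepsilon\leq1$ put
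\[
T^\varepsilon=T\bigl((\varepsilon p+p^\perp)\cdot(\varepsilon p+p^\perp)\bigr)+(1-\varepsilon^2)a^{1/2}T_0a^{1/2}\in K.
\]
Then $g(T^\varepsilon)$ is a polynomial in $\varepsilon$ of degree at most $2$ which lies between $0$ and $\varepsilon^2$. It has no linear term, so $g(T)=g(\overline T)$, where
\[
\overline T=\tfrac12(T^{1}+T^{-1})=T(p\cdot p)+T(p^\perp\cdot p^\perp).
\]
Consider also
\[
T_{(1)}=T(p\cdot p)+(1-a)^{1/2}T_1(1-a)^{1/2},\qquad
T_{(0)}=T(p^\perp\cdot p^\perp)+a^{1/2}T_0a^{1/2},
\]
which belong to $K_1$ and $K_0$, respectively. If $T'\in K$ and $T'(p)=a$, then
\[
\overline T-\overline{T'}=(T_{(1)}-T'_{(1)})+(T_{(0)}-T'_{(0)}),
\]
so $g(T)=g(T')$, as claimed.

The map $T\mapsto T(p)$ takes $K$ onto $\E(\N)$. Hence $g(T)=D(T(p))$ for an affine map $D$ on $\E(\N)$ with $0\leq D(a)\leq a$, and $D$ extends to a positive linear map on $\N$. For a projection $q$ we have $0\leq D(q)\leq q$ and $0\leq D(q^\perp)\leq q^\perp$. So $z=D(1)$ commutes with $q$, and $D(q)=zq$. Thus $z$ is central and $(PS)(p)=zS(p)$ on the span of $K-K$. Applying $P^2=P$ to $T_1-T_0$, we get $z^2=z$.

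Let $T\in K_1$, $T'\in K_0$ and $R=G(T,T')$. Then $R(p)=z$, so $zR=zR(p\cdot p)\leq zT$ by \eqref{E:dom}. Both sides have the same value at $1$, hence $zR=zT$. Similarly $z^\perp R=z^\perp T'$. This means that $P(T-T')=z(T-T')$. Consequently, the operator $Q=z^\perp P+z(\id-P)$ vanishes on all differences of elements of $K_0\cup K_1$. The affine maps
\[
\Psi_j(T)=T_j+Q(T-T_j)=z^\perp G(T,T_j)+zG(T_j,T)\qquad(j=0,1)
\]
send $K$ into $K$, and $\Psi_j$ has the constant value $T_j$ on $K_0\cup K_1$.

For any $T\in K$ we have $T\leq2\overline T\leq2T_{(1)}+2T_{(0)}$. So $T+3T''=2T_{(1)}+2T_{(0)}$ for some $T''\in K$. It follows that $\Psi_j(T)+3\Psi_j(T'')=4T_j$, whence $\Psi_j(T)\in K_j$. Therefore $S=Q(T-T_1)=Q(T-T_0)$ satisfies both $S=S(p\cdot p)$ and $S=S(p^\perp\cdot p^\perp)$, which forces $S=0$. So $Q=0$, that is, $P$ is the multiplication by $z$.

\step{5}{There is a Jordan *-isomorphism $\beta:\N_1\to\N_2$ such that}
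\begin{equation}\label{E:beta}
\phi(aS+Sa)=\beta(a)\phi(S)+\phi(S)\beta(a)\qquad(a\in\N_1,\ S\in X_1).
\end{equation}
\emph{Moreover, $\phi$ maps constant channels to center-valued ones.}

Conjugation by $\phi$ carries splittings to splittings and rotations to rotations. By Step 4 it matches the central projections of $\N_1$ with those of $\N_2$. So $\phi$ induces affine bijections between the sets of channels into corresponding central summands.

Let $q\in\N_1$ be a projection. Consider the rotation $\rho_t=\phi\rho^q_t\phi^{-1}$ and its fixed point set $K$. The map $S\mapsto qSq$ is a splitting of the fixed point set of $\rho^q$. Let $P$ be the corresponding splitting of $K$. We make the following observation.
\begin{itemize}
\item[$(*)$] If $P$ is the identity or zero on a central summand of $\N_2$, then $\rho$ is trivial on that summand.
\end{itemize}
Indeed, let $\omega\neq\omega'$ be normal states of $\M_1$. Both $(\omega-\omega')q$ and $(\omega-\omega')q^\perp$ are differences of fixed points of $\rho^q$. Testing the splitting on them shows that $q$ equals $1$ or $0$ on the corresponding summand of $\N_1$.

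Choose $h,b,z$ for $\rho$ as in Step 3, and suppose that $z\neq0$. On the summand $z'\N_2$ we have $h=0$, and there are channels with $T(p)=1$ and with $T(p)=0$. Applying $(\id+\rho_\pi)/2$, we may take them to be fixed by $\rho$. By Step 4, $P$ acts on this summand as a central projection. Then $(*)$ shows that $\rho$ is trivial there, contrary to Step 3. Hence $z=0$ and $\rho_t(S)=e^{ith}Se^{-ith}$.

Write $e^{i\pi h}=1-2f$ with a projection $f$. As $K$ is also the fixed point set of $\rho_\pi$, we have
\[
K=\Ch(\M_2,\,f\N_2f\oplus f^\perp\N_2f^\perp).
\]
By Step 4, $P$ is the multiplication by a projection $r=z_1f+z_2f^\perp$, where $z_1,z_2$ are central projections of $\N_2$. On the summands given by $z_1z_2$ and $z_1^\perp z_2^\perp$ the projection $r$ is central, and so is $f$ by $(*)$. On the other two summands $r$ equals $f$ or $f^\perp$. In every case,
\begin{equation}\label{E:refl}
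\phi((1-2q)S(1-2q))=(1-2r)\phi(S)(1-2r)\qquad(S\in W_1).
\end{equation}
Composing $(\id+\rho_\pi)/2$ with $P$ and with $\id-P$, we obtain
\[
\phi(qSq)=r\phi(S)r,\qquad\phi(q^\perp Sq^\perp)=r^\perp\phi(S)r^\perp\qquad(S\in X_1).
\]
Since $qS+Sq=S+qSq-q^\perp Sq^\perp$, it follows that $\phi(qS+Sq)=r\phi(S)+\phi(S)r$.

Choose $\psi\in(\M_2)_*$ and $x\in\M_2$ with $\psi(1)=0$ and $\psi(x)=1$. Put $R=\phi^{-1}(\psi1)$ and define $\beta(a)=\frac12\phi(aR+Ra)(x)$. This bounded linear map sends every projection $q$ to the projection $r$ found above. So it is positive and unital, and \eqref{E:beta} follows by continuity. The same construction for $\phi^{-1}$ gives a positive inverse of $\beta$. Thus $\beta$ is a Jordan *-isomorphism. Finally, \eqref{E:refl} shows that the image of a constant channel commutes with every projection of $\N_2$.

\step{6}{Construction of $\Theta$.}

We treat central summands separately, and pass to $(\M_2^\op,\N_2^\op)$ on the summand where $\beta$ is antimultiplicative. So we may assume that $\N_1=\N_2=\N$, that $\beta=\id$, and that $\N$ either is commutative or has no commutative summand.

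By \eqref{E:beta}, the map $\phi:X_1\to X_2$ commutes with the maps $L_aS=aS+Sa$. Hence it commutes with $[L_a,L_c]$, which is the map $S\mapsto[[a,c],S]$. By Dixmier's theorem, the center and the commutators span a norm dense subspace of $\N$. So $\phi$ commutes with $S\mapsto[a,S]$ for every $a\in\N$, and it is therefore a bimodule map on $X_1$. Fix a normal state $\omega$ of $\M_1$. As $\phi(\omega)$ is center-valued,
\[
\Phi(S+\omega a)=\phi(S)+\phi(\omega)a\qquad(S\in X_1,\ a\in\N)
\]
defines a bimodule isomorphism $\Phi:V_1\to V_2$ extending $\phi$. It satisfies $\Phi(S)(1)=S(1)$, and it preserves complete positivity by \eqref{E:norm}. Applying Step 1 to $\Phi$ and to its inverse, we get a unital order isomorphism $\alpha:\B_2\to\B_1$ with
\begin{equation}\label{E:alpha}
\Phi(S)(y)=S(\alpha(y))\qquad(S\in V_1,\ y\in\B_2).
\end{equation}
It is a Jordan *-isomorphism, and it fixes the center of $\N$ pointwise. If $\N$ is commutative, then $\A_j=\B_j$ and we can take $\Theta=\alpha^{-1}$.

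Suppose that $\N$ has no commutative summand. We claim that $\alpha$ is multiplicative. Let $[y_{jk}]$ be a positive $2\times2$ matrix over $\B_2$, and let $\A_1$ act faithfully on a correspondence $H$. By \eqref{E:alpha},
\[
\sum_{j,k}a_j^*\xi^*\alpha(y_{jk})\xi a_k\geq0
\]
for all intertwiners $\xi$ into $H$ and all $a_1,a_2\in\N$. Let $v\in\N$ be a partial isometry such that $e=v^*v$ is orthogonal to $vv^*$. Given intertwiners $\xi_1,\xi_2$, take $\xi=\xi_1e+\xi_2v^*$, $a_1=e$ and $a_2=v$. Then $\xi a_j=\xi_je$. Thus the self-adjoint operator $Z=[\alpha(y_{jk})]$ satisfies $e\eta^*Z\eta e\geq0$ for every intertwiner $\eta$ into $H\oplus H$.

Let $F$ be the spectral projection of $Z$ for $(-\infty,-\varepsilon]$, where $\varepsilon>0$. It commutes with $\N^\op$. Replacing $\eta$ by $F\eta a$, we get $F\eta ae=0$ for all $a\in\N$. So $F\eta$ vanishes on the central support of $e$. These central supports have supremum $1$, whence $F=0$. We have shown that $\alpha$ is $2$-positive. The Schwarz inequality now gives $\alpha(y^*y)\geq\alpha(y)^*\alpha(y)$ and $\alpha(yy^*)\geq\alpha(y)\alpha(y)^*$. The sum of these inequalities is an equality, because $\alpha$ is a Jordan map. So both are equalities, and $\alpha$ is multiplicative by polarization.

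By the universal property there is a normal *-homomorphism $\pi:\A_2\to\A_1$ which equals $\alpha$ on $\M_2$ and the identity on $\N^\op$. If $S=\xi^*(\cdot)\xi\in V_1$, then $\Phi(S)=\xi^*\pi(\cdot)\xi$ on $\M_2$. By the definition of the extension, the same formula holds on $\B_2$. Comparing with \eqref{E:alpha}, we see that $\pi=\alpha$ on $\B_2$. In the same way $\alpha^{-1}$ extends to a normal *-homomorphism $\Theta:\A_1\to\A_2$ fixing $\N^\op$. The maps $\Theta$ and $\pi$ are inverse to each other on generators, hence everywhere. Now \eqref{E:main} follows from \eqref{E:alpha}.

\step{7}{Uniqueness and the converse.}

Formula \eqref{E:main} implies \eqref{E:beta}, so $\phi$ determines $\beta$. By Step 1 it then determines $\Theta^{-1}$ on $\M_2$. The Jordan products of elements of $\M_2$ and $\N_2^\op$ span a $\sigma$-weakly dense subspace of $\A_2$. So $\Theta$ is unique.

Conversely, let $\Theta$ be given. It maps $\B_1$ onto $\B_2$. It suffices to show that $\beta\circ\widetilde T\circ\Theta^{-1}:\B_2\to\N_2$ is the canonical extension of a channel, since $\Theta^{-1}$ then defines the inverse map. We may again treat central summands separately.

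If $\N_1$ is commutative, the map in question is positive, and hence completely positive. It is normal and $\N_2$-linear on $\B_2=\A_2$, and such a map is determined by its restriction to $\M_2$. So it is the canonical extension of this restriction.

Suppose that $\N_1$ has no commutative summand. We may assume that $\beta$ is multiplicative. If $\Theta$ is antimultiplicative on a central summand $w\A_1$, then $w\N_1^\op$ is commutative, so $w=0$. Thus $\Theta$ is a *-isomorphism. Identify $\N_1$ with $\N_2$ through $\beta$. Then $\Theta^{-1}$ turns each correspondence of the first pair into one of the second pair, with the same intertwiners, and the assertion follows from the definition of the extension.
\end{proof}

For $\N_1=\N_2=\mathbb C$ we have $\A_j=\M_j$, and Theorem~\ref{T:main} reduces to Kadison's theorem. For $\M=\mathbb C^2$ the algebra $\A$ is $\N^\op\oplus\N^\op$, with $\N^\op$ embedded diagonally. If $\N$ is a factor, we get Moln\'ar's theorem, and the map $a\mapsto1-a$ comes from the exchange of the two summands.

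We call a bijection $\phi:\Ch(\M_1,\N_1)\to\Ch(\M_2,\N_2)$ \emph{standard} if
\[
\phi(T)=\beta\circ T\circ\alpha,
\]
where $\alpha:\M_2\to\M_1$ and $\beta:\N_1\to\N_2$ are both *-isomorphisms or both *-antiisomorphisms. These are the maps suggested by Wigner's theorem. The next result tells exactly how far they account for all affine isomorphisms. Recall that a von Neumann algebra is atomic if it is a direct sum of type I factors.

\begin{theorem}\label{T:factor}
Let $\M_1,\M_2$ be von Neumann algebras and $\N_1,\N_2$ factors, all different from $\mathbb C$. Let $\phi:\Ch(\M_1,\N_1)\to\Ch(\M_2,\N_2)$ be an affine bijection.
\begin{itemize}
\item[(i)] Either $\M_1\cong\M_2$ and $\N_1\cong\N_2$, or $\M_1\cong\M_2^\op$ and $\N_1\cong\N_2^\op$.
\item[(ii)] The map $\phi$ is standard if and only if it is continuous for the topologies of pointwise $\sigma$-weak convergence.
\item[(iii)] All affine bijections between the two sets are standard if and only if $\N_1$ is of type I or $\M_1$ is atomic.
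\end{itemize}
\end{theorem}

\begin{proof}
By Step 7 above, $\Theta$ is a *-isomorphism or a *-antiisomorphism. Passing to opposite algebras if necessary, we may assume that $\N_1=\N_2=\N$ and that $\phi(T)=\widetilde T\circ\alpha|_{\M_2}$, where $\alpha:\B_2\to\B_1$ is a *-isomorphism.

Let $\kappa_j:\A_j\to\M_j\mathbin{\overline\otimes}\N^\op$ be the canonical normal *-homomorphism. Since $\N$ is a factor, $\kappa_j$ maps $\B_j$ onto $\M_j\otimes1$, which we identify with $\M_j$. A constant channel $\omega$ is represented in the correspondence $L^2(\M_j)\otimes L^2(\N)$, so $\widetilde\omega=\omega\circ\kappa_j$. Hence $\phi(\omega)=\omega\circ\alpha_0$, where $\alpha_0=\kappa_1\circ\alpha|_{\M_2}$. The same applies to $\phi^{-1}$, and normal states separate points. So $\alpha_0:\M_2\to\M_1$ is a *-isomorphism. This proves (i).

For (ii) we need a known approximation property of factors, whose short proof we include. Call a map $\Lambda=\sum_{j=1}^na_j^*(\cdot)a_j$ on $\N$ elementary if $a_j\in\N$ and $\sum a_j^*a_j=1$. Let $\mathscr I$ be the closure of the elementary maps under pointwise $\sigma$-weak convergence. It is compact and convex. We claim that it contains every state of $\N$.

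By Dixmier's theorem and compactness, $\mathscr I$ contains some state $\chi_0$. If $\Lambda'\in\mathscr I$, then $\Lambda\circ\Lambda'\in\mathscr I$ for elementary $\Lambda$, and hence $\chi_0\circ\Lambda'\in\mathscr I$. Let $a\in\N$ be self-adjoint, let $t<\max\sigma(a)$, and let $e\neq0$ be the spectral projection of $a$ for $[t,\infty)$. As $\N$ is a factor, there is a family of partial isometries with $v_jv_j^*\leq e$ and $\sum v_j^*v_j=1$. The map $\Lambda'=\sum v_j^*(\cdot)v_j$ lies in $\mathscr I$: complete each finite partial sum by the compression to the remaining projection. Also $\chi_0(\Lambda'(a))\geq t$. The claim now follows from the Hahn--Banach theorem.

Standard maps are clearly continuous. Conversely, let $\phi$ be continuous. Take $x\in\M_2$ and put $y=\alpha(x)-\alpha_0(x)\in\B_1$. The function
\[
F(T)=\widetilde T(y)=\phi(T)(x)-T(\alpha_0(x))
\]
is continuous and vanishes on constant channels. It satisfies $F(\Lambda\circ T)=\Lambda(F(T))$ for elementary $\Lambda$. Let $\Lambda$ converge to a normal state $\chi$. Then $\Lambda\circ T$ converges to the constant channel $\chi\circ T$, and we get $\chi(F(T))=0$. So $F=0$ and $y=0$. Therefore $\alpha=\alpha_0$ on $\M_2$, and $\phi$ is standard.

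We turn to (iii) and drop the index $1$. A normal representation of a type I factor is a multiple of the irreducible one. So, if $\N$ is of type I or $\M$ is atomic, every correspondence is a normal representation of $\M\mathbin{\overline\otimes}\N^\op$. Then $\kappa$ is injective, $\B=\M$, and $\phi$ is standard.

Suppose now that $\N$ is not of type I and that $\M$ has a nonzero central summand $d\M$ without minimal projections. Write $\ker\kappa=w\A$ with a central projection $w$. We claim that $wd'\neq0$ for every nonzero central projection $d'\leq d$ of $\M$.

A $\sigma$-finite von Neumann algebra without minimal projections has a faithful normal state whose centralizer has no minimal projections \cite[Lemma 2.1]{HU}. By Takesaki's theorem \cite{Tak72}, it therefore has a normal conditional expectation onto a copy of $L^\infty[0,1]$. We apply this to $\sigma$-finite corners of $d'\M$ and of $\N^\op$. We obtain normal, possibly nonunital, embeddings $\iota,\iota'$ of $L^\infty[0,1]$ into $d'\M$ and $\N^\op$, and channels $E,E'$ from $\M$ and $\N^\op$ to $L^\infty[0,1]$ with $E\circ\iota=E'\circ\iota'=\id$. The state
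\[
x\otimes y\longmapsto\int_0^1E(x)E'(y)\,dt
\]
of the algebraic tensor product is separately normal. So it extends to a normal state $\tau$ of $\A$. Let $g_n=\sum_J\iota(1_J)\iota'(1_J)$, where $J$ runs over the dyadic intervals of length $2^{-n}$. These projections decrease to a projection $g\leq d'$. Since $\tau(g_n)=1$, we have $g\neq0$. On the other hand $\kappa(g)=0$, because the diagonal of the unit square is a null set. Hence $0\neq g\leq wd'$. This proves the claim, and shows that $x\mapsto wx$ is injective on $d\M$.

Choose an automorphism $\theta\neq\id$ of $\M$ which is the identity on $d^\perp\M$. If $d\M$ is not commutative, an inner one will do. Otherwise $d\M$ has a summand of the form $L^\infty(\{0,1\}^I)$ with $I$ infinite, by Maharam's theorem \cite{Mah}, and we can flip one coordinate. Extend $\theta$ to the automorphism of $\A$ fixing $\N^\op$ pointwise. This extension preserves $\ker\kappa$. Let $\alpha$ be equal to it on $w\A$ and to the identity on $w^\perp\A$. By Theorem~\ref{T:main}, $T\mapsto\widetilde T\circ\alpha|_\M$ is an affine automorphism of $\Ch(\M,\N)$, and here $\alpha_0=\id$. If it were standard, the proof of (ii) would give $\alpha(x)=x$ for all $x\in\M$. Then $w(\theta(x)-x)=0$, and so $\theta=\id$, a contradiction. Composing this automorphism with a standard bijection, which exists by (i), we obtain a nonstandard bijection between the two given sets.
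\end{proof}

In particular, the convex set $\Ch(\M,\M)$ determines a factor $\M$ up to isomorphism or antiisomorphism, and all of its symmetries are standard precisely when $\M$ is of type I. In the type I case the result takes the following concrete form, where $B(H)$ denotes the algebra of bounded operators on $H$.

\begin{corollary}
Let $H,K$ be complex Hilbert spaces of dimension at least $2$, and let $\phi$ be an affine bijection of $\Ch(B(H),B(K))$ onto itself. Then there are operators $U_1$ on $H$ and $U_2$ on $K$, both unitary or both antiunitary, such that
\[
\phi(T)(x)=U_2T(U_1xU_1^*)U_2^*\qquad(x\in B(H))
\]
for every channel $T$.
\end{corollary}

Theorem~\ref{T:factor} applies in the same way to measurements and instruments, where the outcomes may also be permuted. For $\M=B(H)\oplus\mathbb C$ with $\dim H\geq2$, it shows that the theorem of \cite{CAZ} holds in infinite dimensions, and that the null operation is fixed automatically.

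The state space of a $C^*$-algebra determines only its Jordan structure, and an orientation has to be added in order to recover the product \cite{AHS}. For example, if $\mathscr R$ is a factor which is not antiisomorphic to itself \cite{Con75}, then $\mathscr R\oplus\mathscr R$ and $\mathscr R\oplus\mathscr R^\op$ have the same state space, although they are neither isomorphic nor antiisomorphic. With matrix-valued states, ordinary convexity is enough to tell such algebras apart.

\begin{corollary}
Let $\mathfrak A_1,\mathfrak A_2$ be unital $C^*$-algebras and let $n\geq2$. The compact convex sets of unital completely positive maps from $\mathfrak A_1$ and from $\mathfrak A_2$ into $M_n(\mathbb C)$ are affinely homeomorphic if and only if $\mathfrak A_1$ and $\mathfrak A_2$ are *-isomorphic or *-antiisomorphic.
\end{corollary}

\begin{proof}
Sufficiency is clear; in the antiisomorphic case one also composes with the transposition. For necessity we may assume that neither algebra is $\mathbb C$, as this is the only case in which the set is a single point. The two sets are $\Ch(\mathfrak A_j^{**},M_n(\mathbb C))$. By Theorem~\ref{T:factor}, an affine homeomorphism between them is standard, with a *-isomorphism or *-antiisomorphism $\alpha:\mathfrak A_2^{**}\to\mathfrak A_1^{**}$. For $x\in\mathfrak A_2$ the affine function $\omega\mapsto\omega(\alpha(x))$ is weak* continuous on the state space of $\mathfrak A_1$. So $\alpha(x)\in\mathfrak A_1$. The same argument applies to $\alpha^{-1}$.
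\end{proof}

We finish with the multiplicative structure. It is more rigid than the affine one: its isomorphisms are automatically affine, and the nonstandard maps of Theorem~\ref{T:factor} do not occur. The use of constant maps in the proof is the classical device of Schreier \cite{Sch} for semigroups of transformations.

\begin{theorem}\label{T:triple}
Let $\M_1,\M_2$ be von Neumann algebras, and let $\phi:\Ch(\M_1,\M_1)\to\Ch(\M_2,\M_2)$ be a bijection such that
\[
\phi(S\circ T\circ S)=\phi(S)\circ\phi(T)\circ\phi(S)
\]
for all channels $S,T$. Then there is a *-isomorphism or a *-antiisomorphism $\theta:\M_1\to\M_2$ with
\[
\phi(T)=\theta\circ T\circ\theta^{-1}\qquad(T\in\Ch(\M_1,\M_1)).
\]
\end{theorem}

\begin{proof}
We may assume that neither algebra is $\mathbb C$. For a constant channel $\omega$ we have $S\circ\omega\circ S=\omega\circ S$, which is again constant. It follows that $S$ is constant if and only if $S\circ T\circ S=S$ for all $T$. So $\phi$ restricts to a bijection between the normal state spaces, and
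\begin{equation}\label{E:act}
\phi(\omega\circ T)=\phi(\omega)\circ\phi(T).
\end{equation}

We show that this restriction is affine. Fix a projection $p\neq0,1$ in $\M_1$ and normal states $\omega_0,\omega_1$ with $\omega_j(p)=j$. For a channel $T$, let $R(T)$ be the convex set of all states $\omega\circ T$ with $\omega$ normal. By \eqref{E:act}, $\phi(R(T))=R(\phi(T))$. If $\psi,\psi'$ are normal states, then $R(\psi p+\psi'p^\perp)$ is the segment joining them. This segment is thus the smallest set of the form $R(T)$ which contains $\psi$ and $\psi'$. Hence $\phi$ maps it onto the segment joining $\phi(\psi)$ and $\phi(\psi')$.

The channel $T=\omega_0p+\omega_1p^\perp$ exchanges $\omega_0$ and $\omega_1$ and fixes their midpoint $\omega$. So $\phi(T)$ exchanges $\phi(\omega_0)$ and $\phi(\omega_1)$ and fixes the point $\phi(\omega)$ of the segment between them. Therefore $\phi(\omega)$ is the midpoint of that segment. The channel $\psi p+\psi'p^\perp$ carries $\omega_1,\omega_0$ to $\psi,\psi'$, so \eqref{E:act} shows that $\phi$ preserves all midpoints of states. Thus it preserves dyadic convex combinations as well as betweenness, and it is affine on the states.

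By Kadison's theorem, $\phi(\omega)=\omega\circ\theta^{-1}$ for a Jordan *-isomorphism $\theta:\M_1\to\M_2$. Then \eqref{E:act} gives $\phi(T)=\theta\circ T\circ\theta^{-1}$.

Suppose that $\theta$ is neither multiplicative nor antimultiplicative. Then it is multiplicative on one noncommutative summand of $\M_1$ and antimultiplicative on another. Let $\iota$ and $\iota'$ be possibly nonunital embeddings of $M_2(\mathbb C)$ into the first and the second summand. Let $e_{kl}$ be the images of the matrix units under $\iota$, and choose a normal state $\psi$ with $\psi(e_{11})=1$. The formula $E(x)=[\psi(e_{1k}xe_{l1})]$ defines a channel $E:\M_1\to M_2(\mathbb C)$ with $E\circ\iota=\id$. Consider the channel $T=\iota'\circ E+\psi(\cdot)\iota'(1)^\perp$. The map $\phi(T)\circ\theta\circ\iota=\theta\circ T\circ\iota$ is completely positive. So is its compression by the projection $\theta(\iota'(1))$, which equals $\theta\circ\iota'$. But this is an injective *-antihomomorphism of $M_2(\mathbb C)$, and such a map is not $2$-positive. This contradiction proves the theorem.
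\end{proof}

\end{document}
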